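\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{theorem}[Lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Def}[Lemma]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\es}{\varnothing}
\newcommand{\etil}[1]{\tilde{e}_{#1}}
\newcommand{\ftil}[1]{\tilde{f}_{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\om}{\varpi}
\newcommand{\vare}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tbs}{\tilde{B}^{2,s}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Uniqueness of the crystals $B^{2,s}$]{A Short Uniqueness Proof for the Crystals $B^{2,s}$ of type $D_n^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

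\begin{abstract}
The Kirillov--Reshetikhin crystal $B^{2,s}$ of type $D_n^{(1)}$ has a combinatorial model $\tbs$ due to Schilling and Sternberg. We give a short proof of their theorem that the two crystals are isomorphic. The proof uses only the classical decomposition of $B^{2,s}$, and its only tableau computation concerns a single row.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's crystal bases~\cite{Ka} turn many questions about modules over a quantum algebra into questions about colored directed graphs. For a quantum affine algebra $U_q'(\g)$, the main finite-dimensional examples come from the Kirillov--Reshetikhin modules $W^{r,s}$. Hatayama et al.~\cite{HKOTT,HKOTY} predicted that these modules have crystal bases $B^{r,s}$, and specified their classical decompositions. For $\g$ of type $D_n^{(1)}$ and $r=2$ the decomposition is
\begin{equation}\label{eq:decomp}
 C=\bigoplus_{k=0}^{s}B(k\om_2).
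\end{equation}
This accounts for the arrows of colors $1,\ldots,n$, so the problem is to locate the $0$-arrows.

Schilling and Sternberg~\cite{SS} defined an involution $\sigma$ of $C$ and obtained an affine crystal $\tbs$ by setting $\ftil{0}=\sigma\ftil{1}\sigma$. Their main theorem \cite[Theorem~1.1]{SS} says that $\tbs\cong B^{2,s}$, provided that $B^{2,s}$ exists, decomposes as~\eqref{eq:decomp}, is perfect of level $s$, and has the predicted energy function. Their proof goes through the plactic monoid of type $D$, a study of the minimal elements of $\tbs$, and an induction on $s$ involving the energy.

Two further approaches are known, both for general $r$. Fourier, Schilling and Shimozono~\cite{FSS} deduced a uniqueness theorem from Demazure crystals, assuming among other things that a Dynkin diagram automorphism acts on the crystal. Schilling~\cite{S} constructed a model satisfying their assumptions by means of $\pm$ diagrams. The work closest to ours is that of Okado and Schilling~\cite[Section~6]{OS}; see also~\cite{FOS}. They showed that $B^{r,s}$ is determined by its decompositions for the colors $\{1,2,\ldots,n\}$ and $\{0,2,\ldots,n\}$, so that perfectness and the energy are not needed. Their argument is an induction on shapes, and rests on the rule from~\cite{S} for the action of $\etil{1}$ on pairs of $\pm$ diagrams, which encode the $D_{n-2}$-highest weight elements. The recent uniform construction of Jang and Scrimshaw~\cite{JS} concerns the nodes in the orbit of $0$, and so does not apply to $r=2$.

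Here we give a direct proof of the following form of the theorem. Regularity, which is recalled in section~\ref{sec:regular}, holds for every crystal basis of a finite-dimensional $U_q'(\g)$-module.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $s\ge1$. Every regular crystal of type $D_n^{(1)}$ with classical decomposition~\eqref{eq:decomp} is isomorphic to $\tbs$. In particular, $\tbs\cong B^{2,s}$ whenever $B^{2,s}$ exists and has the properties listed in \cite[Conjecture~3.4]{SS}.
\end{theorem}

The idea is to look at the $\{2,\ldots,n\}$-highest weight elements of one fixed weight $\mu$. On these elements $\varphi_1$ takes each of the values $0,1,\ldots,d$ exactly once, where $d=s-\mu_2$ and $\mu_2$ is the second coordinate of $\mu$. By symmetry, so does $\varphi_0$. An immediate weight bound gives $\varphi_0+\varphi_1\le d$. Hence $\varphi_0=d-\varphi_1$, and this determines all $0$-arrows. This counting step takes the place of the inductions in~\cite{SS} and~\cite{OS}, and we never need to compute the action of a Kashiwara operator on a two-row tableau.

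Some of the ingredients are familiar. Locating $0$-arrows by branching to a subalgebra goes back to~\cite{KKMMNN}, and the comparison of the two $D_n$-structures is also the starting point of~\cite{SS} and~\cite{OS}. Weight bounds and the nonadjacency of the nodes $0$ and $1$ are used in \cite[Section~4]{FSS}, and the nonadjacency is used in~\cite{OS} as well. No result of these papers enters our proof.

Sections~\ref{sec:review} and~\ref{sec:typeD} collect the standard facts that we need. In section~\ref{sec:bc} we find the $\{2,\ldots,n\}$-highest weight elements of $B(k\om_2)$ together with their values of $\varphi_1$. Section~\ref{sec:aff} expresses the definition of $\tbs$ in these terms. Theorem~\ref{thm:main} is proved in section~\ref{sec:unique}, and section~\ref{sec:discussion} comments on its hypotheses.

\section{Review of crystal bases}\label{sec:review}

The results recalled in this section are due to Kashiwara~\cite{Ka}; a textbook reference is~\cite{HK}.

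\subsection{Regular crystals}\label{sec:regular}
We write $\etil{i},\ftil{i}:B\to B\cup\{\es\}$ for the Kashiwara operators of a crystal $B$, and $\vare_i(b)$, $\varphi_i(b)$ for the number of times that $\etil{i}$, $\ftil{i}$ can be applied to $b$. With $\alpha_i$ and $h_i$ the simple roots and coroots, $\ftil{i}$ subtracts $\alpha_i$ from the weight, and
\begin{equation}\label{eq:string}
 \varphi_i(b)-\vare_i(b)=\inner{h_i}{\wt(b)}.
\end{equation}
For a set $L$ of colors, an \emph{$L$-component} is a connected component for the arrows with colors in $L$. An element $b$ is \emph{$L$-highest} if $\vare_i(b)=0$ for all $i\in L$.

For a semisimple Lie algebra, let $B(\la)$ be the crystal of the irreducible module $V(\la)$ of highest weight $\la$. It has a unique highest weight element, it is generated from this element by the $\ftil{i}$, and its character $\sum_b e^{\wt(b)}$ is that of $V(\la)$. Since irreducible characters are linearly independent, a finite direct sum of crystals $B(\la)$ is determined up to isomorphism by its character.

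Now let $\g$ be affine with index set $I$. A finite $U_q'(\g)$-crystal is \emph{regular} if, for every $L\subsetneq I$, each $L$-component is isomorphic to a crystal $B(\la)$ for the semisimple Lie algebra with Dynkin diagram $L$. A crystal basis of a finite-dimensional $U_q'(\g)$-module is regular, by the uniqueness theorem for crystal bases applied to the restrictions of the module.

If $i$ and $j$ are distinct nonadjacent nodes, an $\{i,j\}$-component of a regular crystal is of type $A_1\times A_1$. It is therefore the product of an $i$-string and a $j$-string, and
\begin{equation}\label{eq:commute}
 \varphi_j(\ftil{i}b)=\varphi_j(b)\qquad\text{whenever }\ftil{i}b\ne\es.
\end{equation}

\subsection{Tensor products}
For dominant weights $\la,\nu$ of a semisimple Lie algebra, put
\[
 B(\la)^{\nu}=\{b\in B(\la)\mid \vare_i(b)\le\inner{h_i}{\nu}\text{ for all }i\}.
\]
The tensor product rule for crystals gives
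\[
 V(\la)\otimes V(\nu)\cong\bigoplus_{b\in B(\la)^\nu}V(\nu+\wt(b));
\]
see also~\cite{N}. The left side is symmetric in $\la$ and $\nu$. Hence
\begin{equation}\label{eq:swap}
 \{\nu+\wt(y)\mid y\in B(\la)^{\nu}\}=\{\la+\wt(x)\mid x\in B(\nu)^{\la}\}
 \qquad\text{as multisets.}
\end{equation}

\section{Crystals of type $D$}\label{sec:typeD}

For the rest of the paper $\g$ is of type $D_n^{(1)}$ with $n\ge4$. We put $I=\{0,1,\ldots,n\}$ and $K=\{2,\ldots,n\}$. The word ``classical'' and the notation $B(\la)$ refer to the subdiagram $\{1,\ldots,n\}$ of type $D_n$.

\subsection{Dynkin data}\label{sec:dynkin}
All weights of a finite $U_q'(\g)$-crystal have level zero. Indeed, the level is constant on a connected component, and by~\eqref{eq:string} each function $\inner{h_i}{\wt(b)}$ sums to zero over every $i$-string, hence over the component. We may therefore identify weights with their classical parts, written $\mu=(\mu_1,\ldots,\mu_n)$ in the usual orthonormal basis $\epsilon_1,\ldots,\epsilon_n$. Then
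\[
 \alpha_0=-\epsilon_1-\epsilon_2,\qquad
 \alpha_i=\epsilon_i-\epsilon_{i+1}\quad(1\le i<n),\qquad
 \alpha_n=\epsilon_{n-1}+\epsilon_n,
\]
and $\inner{h_i}{\mu}$ is the scalar product of $\alpha_i$ and $\mu$. The first two fundamental weights are $\om_1=\epsilon_1$ and $\om_2=\epsilon_1+\epsilon_2$. The isometry
\[
 \tau(\mu_1,\mu_2,\ldots,\mu_n)=(-\mu_1,\mu_2,\ldots,\mu_n)
\]
exchanges $\alpha_0$ and $\alpha_1$, and fixes $\alpha_i$ for $i\in K$.

\subsection{One-row crystals}
By Kashiwara and Nakashima~\cite{KN}, the crystal $B(t\om_1)$ consists of the words
\[
 x=1^{x_1}\cdots n^{x_n}\,\bar n^{\bar x_n}\cdots\bar 1^{\bar x_1}
\]
of length $t$ with $x_n\bar x_n=0$, and $\wt(x)=\sum_i(x_i-\bar x_i)\epsilon_i$. On single letters, the $i$-arrows for $i<n$ are $i\to i+1$ and $\overline{i+1}\to\bar\imath$, and the $n$-arrows are $n-1\to\bar n$ and $n\to\overline{n-1}$. To compute $\vare_i(x)$, mark each source of an $i$-arrow by $-$ and each target by $+$, ignore the other letters, cancel adjacent pairs $+-$ repeatedly, and count the remaining signs $+$. The result is
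\begin{equation}\label{eq:row}
\begin{gathered}
 \vare_i(x)=\bar x_i+\max(0,x_{i+1}-\bar x_{i+1})\qquad(1\le i\le n-2),\\
 \vare_{n-1}(x)=\bar x_{n-1}+x_n,\qquad \vare_n(x)=\bar x_{n-1}+\bar x_n.
\end{gathered}
\end{equation}

\section{The branching components}\label{sec:bc}

The $K$-components of $B(k\om_2)$ will be indexed by elements of the $\tau$-stable set
\[
 M=\{(\mu_1,\mu_2,\mu_3,0,\ldots,0)\in\Z^n\mid
 \mu_3\ge0,\ \ |\mu_1|\le\mu_2-\mu_3,\ \ \mu_1+\mu_2+\mu_3\text{ even}\}.
\]

\begin{Prop}\label{prop:branch}
The crystal $B(k\om_2)$ has a $K$-highest element of weight $\mu$ if and only if $\mu\in M$ and $\mu_2\le k$. This element is unique. Denoting it by $y_k(\mu)$, we have
\begin{equation}\label{eq:phi}
 \varphi_1(y_k(\mu))=k-\mu_2.
\end{equation}
\end{Prop}

\begin{proof}
Let $t\ge0$, and apply~\eqref{eq:swap} with $\la=k\om_2$ and $\nu=t\om_1$. It says that the number $N_t(\mu)$ of $K$-highest elements $y\in B(k\om_2)$ with $\wt(y)=\mu$ and $\vare_1(y)\le t$ equals the number of words $x\in B(t\om_1)$ with
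\[
 \vare_2(x)\le k,\qquad \vare_i(x)=0\quad(i\ne2),\qquad \mu=k\om_2-t\om_1+\wt(x).
\]
By~\eqref{eq:row}, the conditions on the $\vare_i(x)$ hold precisely when
\begin{equation}\label{eq:words}
 x=1^{x_1}2^{x_2}3^{x_3}\bar2^{\bar x_2}\qquad\text{with}\qquad
 x_2\le\bar x_2,\quad x_3+\bar x_2\le k.
\end{equation}
As $x$ has length $t$, the condition on the weight then reads
\[
 \mu=(k-x_2-x_3-\bar x_2,\ k+x_2-\bar x_2,\ x_3,\ 0,\ldots,0).
\]
Thus $\mu_4=\cdots=\mu_n=0$, and $x$ is determined by $\mu$:
\[
 x_1=t-k+\mu_1,\qquad x_2=\tfrac12(\mu_2-\mu_3-\mu_1),\qquad
 x_3=\mu_3,\qquad \bar x_2=k-\mu_2+x_2.
\]
These numbers are integers exactly when $\mu_1,\mu_2,\mu_3$ are integers with even sum. The inequalities $x_3\ge0$, $x_2\ge0$ and $x_3+\bar x_2\le k$ become $\mu_3\ge0$ and $\pm\mu_1\le\mu_2-\mu_3$. The remaining inequalities $x_2\le\bar x_2$ and $x_1\ge0$ become $\mu_2\le k$ and $t\ge k-\mu_1$. Therefore
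\[
 N_t(\mu)=\begin{cases}
 1&\text{if $\mu\in M$, $\mu_2\le k$ and $t\ge k-\mu_1$,}\\
 0&\text{otherwise.}
 \end{cases}
\]
Taking $t$ large proves the first two assertions. The number $\vare_1(y_k(\mu))$ is the least $t\ge0$ with $N_t(\mu)=1$. Since $\mu_1\le\mu_2\le k$, it equals $k-\mu_1$. Adding $\inner{h_1}{\mu}=\mu_1-\mu_2$ gives~\eqref{eq:phi}.
\end{proof}

The $K$-component of $y_k(\mu)$ is the $D_{n-1}$-crystal whose highest weight is the partition $(\mu_2,\mu_3)$. We call this partition its \emph{shape}.

\begin{Example}
For $k=2$ the shapes are as follows.
\[
\begin{array}{c|c|c|c}
 \mu_1&\pm2&\pm1&0\\ \hline
 (\mu_2,\mu_3)&(2,0)&(1,0),\ (2,1)&(0,0),\ (1,1),\ (2,0),\ (2,2)
\end{array}
\]
For $n=4$ the sizes of the components add up to $2\cdot20+2(6+64)+(1+15+20+84)=300$, which is the dimension of $V(2\om_2)$.
\end{Example}

\begin{Rem}
The list of components is a case of the classical orthogonal branching rule; compare \cite[Section~5.2]{SS} and \cite[Section~4.1]{S}. That $\varphi_1$ grows by one with $k$ is contained in \cite[Proposition~7.2]{SS}, where it is obtained by sliding. The words~\eqref{eq:words} give a case of the Pieri rule of type $D$; see \cite[Section~3.1]{L}.
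\end{Rem}

\section{Affine Kashiwara operators}\label{sec:aff}

\subsection{Construction of $\sigma$}
By Proposition~\ref{prop:branch}, the $K$-highest elements of $C$ are the $y_k(\mu)$ with $\mu\in M$ and $\mu_2\le k\le s$. The rule
\begin{equation}\label{eq:sigma}
 \sigma(y_k(\mu))=y_{s+\mu_2-k}(\tau\mu)
\end{equation}
is an involution of this set and preserves shapes. It therefore extends uniquely to an involution $\sigma$ of $C$ commuting with $\etil{i}$ and $\ftil{i}$ for $i\in K$.

\begin{Def}[{\cite[Definition~6.1]{SS}}]\label{def:B}
The crystal $\tbs$ is the classical crystal $C$ together with the operators $\etil{0}=\sigma\etil{1}\sigma$ and $\ftil{0}=\sigma\ftil{1}\sigma$.
\end{Def}

\subsection{Comparison with the original notation}
In \cite[Section~4]{SS} the elements of $C$ are renamed as tableaux of shape $(s,s)$, and the operators are carried over from $C$. This has no effect on the isomorphism class.

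The involution is described in \cite[Section~6.1]{SS} through its action on $K$-components. A component $v\subset B(k\om_2)$ is assigned the rank $R(v)=r+s-k$, where $r$ is the number of $1$-arrows on a directed path from the highest weight element of $B(k\om_2)$ to $v$. Components in different summands of $C$ are matched, by the embeddings called $\check\iota$ there, when they have the same shape and rank. Let $\ell$ be least such that $B(\ell\om_2)$ contains a component matched with $v$. Then $v$ is sent isomorphically to the component of $B((s+\ell-k)\om_2)$ with the same shape and with rank $2s-R(v)$; see also \cite[(6.2)]{SS}.

Let $v$ be the component of $y_k(\mu)$. Among $\alpha_1,\ldots,\alpha_n$ only $\alpha_1$ involves $\epsilon_1$, so $r=k-\mu_1$ and $R(v)=s-\mu_1$. Hence shape and rank together amount to the weight $\mu$, and replacing $R$ by $2s-R$ replaces $\mu$ by $\tau\mu$. Proposition~\ref{prop:branch} gives $\ell=\mu_2$. The rule of~\cite{SS} is thus exactly~\eqref{eq:sigma}.

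\section{Uniqueness}\label{sec:unique}

Let $B$ be a regular crystal with classical decomposition~\eqref{eq:decomp}. We identify $B$ with $C$ as a classical crystal. In this section $\etil{0}$, $\ftil{0}$ and $\varphi_0$ refer to $B$.

\begin{Lemma}\label{lem:psi}
There is a bijection $\psi:B\to B$ with $\wt\circ\psi=\tau\circ\wt$ such that
\[
 \psi\ftil{0}=\ftil{1}\psi,\qquad \psi\ftil{i}=\ftil{i}\psi\quad(i\in K),
\]
and likewise for the raising operators.
\end{Lemma}

\begin{proof}
Form $B'$ from $B$ by deleting the $1$-arrows, giving the $0$-arrows the color $1$, and replacing $\wt$ by $\tau\circ\wt$. By regularity for $\{0\}\cup K$, the crystal $B'$ is a direct sum of classical crystals $B(\la)$. Its character is the image under $\tau$ of the character of $C$.

The character of $B(k\om_2)$ is invariant under changing the sign of $\mu_n$, since this is the diagram automorphism exchanging $n-1$ and $n$, which fixes $\om_2$. It is also invariant under changing the signs of both $\mu_1$ and $\mu_n$, since this is an element of the Weyl group. So it is $\tau$-invariant. Hence $B'$ and $C$ have the same character, and we take for $\psi$ an isomorphism $B'\to C$.
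\end{proof}

\begin{Lemma}\label{lem:bound}
If $b\in B$ has weight $\mu$, then $\varphi_0(b)+\varphi_1(b)\le s-\mu_2$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:commute}, we have $b'=\ftil{0}^{\varphi_0(b)}\ftil{1}^{\varphi_1(b)}b\ne\es$. Each of $\ftil{0}$ and $\ftil{1}$ raises the second coordinate of the weight by one, so the second coordinate of $\wt(b')$ is $\mu_2+\varphi_0(b)+\varphi_1(b)$. The weights of $B(k\om_2)$ lie in the convex hull of the vectors $k(\pm\epsilon_i\pm\epsilon_j)$ with $i\ne j$. Hence no coordinate of a weight of $B$ exceeds $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\mu\in M$ with $\mu_2\le s$. The map $\psi$ sends the $K$-highest elements of weight $\mu$ bijectively to those of weight $\tau\mu$. By Proposition~\ref{prop:branch}, there is a permutation $\pi$ of $\{\mu_2,\ldots,s\}$ such that
\[
 \psi(y_k(\mu))=y_{\pi(k)}(\tau\mu).
\]
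Since $\varphi_0=\varphi_1\circ\psi$, equation~\eqref{eq:phi} gives
\[
 \varphi_1(y_k(\mu))=k-\mu_2,\qquad \varphi_0(y_k(\mu))=\pi(k)-\mu_2.
\]
Lemma~\ref{lem:bound} now says that
\[
 \pi(k)\le s+\mu_2-k\qquad\text{for }\mu_2\le k\le s.
\]
As $k$ varies, each side runs once through $\{\mu_2,\ldots,s\}$. The two sides therefore have the same sum, and equality holds for every $k$.

By~\eqref{eq:sigma}, the maps $\psi$ and $\sigma$ agree on all $K$-highest elements. Both commute with $\ftil{i}$ for $i\in K$, so $\psi=\sigma$. Lemma~\ref{lem:psi} then gives $\ftil{0}=\sigma\ftil{1}\sigma$ and $\etil{0}=\sigma\etil{1}\sigma$, that is, $B\cong\tbs$.

Finally, if $B^{2,s}$ exists, it is regular because it is a crystal basis of the finite-dimensional module $W^{2,s}$. The first property in \cite[Conjecture~3.4]{SS} is the decomposition~\eqref{eq:decomp}. So we may take $B=B^{2,s}$.
\end{proof}

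\section{Discussion}\label{sec:discussion}

As in~\cite{SS}, the existence of $B^{2,s}$ is a hypothesis of Theorem~\ref{thm:main}. It was later established by Okado~\cite{O} and Okado--Schilling~\cite{OS}, and the classical decomposition of $W^{2,s}$ is a theorem of Chari~\cite{C}. With these results the isomorphism $\tbs\cong B^{2,s}$ holds unconditionally.

A perfect crystal in the sense of \cite[Definition~2.1]{SS} comes from a finite-dimensional module, and so is regular. Under the hypotheses of \cite[Theorem~1.1]{SS}, the crystal $\tbs$ inherits perfectness and the energy function from $B^{2,s}$, and by Theorem~\ref{thm:main} it is the only perfect crystal with decomposition~\eqref{eq:decomp}. The direct verification of the combinatorial conditions for perfectness, carried out in \cite[Section~7]{SS} and for general $r$ in~\cite{S}, is a separate result. We have neither used nor reproved it.

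The counting argument depends on $r=2$ through Proposition~\ref{prop:branch}: the $K$-highest elements of $C$ of a given weight are told apart by the single number $\varphi_1$. We make no claim for larger $r$, for which we refer to~\cite{OS}.

\end{document}
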